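\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assum}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof for the stochastic Keller-Segel equation]{A short proof of the well-posedness and the mean-field limit for the stochastic Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

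\begin{abstract}
Huang and Qiu proved that the Keller-Segel equation with divergence-free common noise in dimensions $d=2,3$ is well posed for small data, and that it is the mean-field limit of a regularized particle system. We give a short proof of this result. The solution is written as an explicit average involving the driftless stochastic flow and a Girsanov weight. This formula and one energy estimate in $H^{-1}$ replace the It\^o calculus in $L^4$, the maximum principle and the backward SPDE of the original argument.
\end{abstract}
\maketitle

\section{Introduction}

Cells often drift up the gradient of a chemical that they secrete themselves. The standard macroscopic model of this form of chemotaxis is due to Keller and Segel \cite{KS}. Its solutions are global for small data and may blow up for large data \cite{JL}. The microscopic counterpart of the Keller-Segel (KS) equation is a system of Brownian particles with a singular pair attraction; see \cite{FJ}. Huang and Qiu \cite{HQ} added a noise that acts on all particles at once. Such a noise survives in the limit of many particles, and the KS equation becomes an SPDE.

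To describe their model, fix $T,\chi>0$ and a filtered probability space $(\Omega,\mc F,(\mc F_t),\PP)$ satisfying the usual conditions. It carries an $(\mc F_t)$-Wiener process $(W,B^1,\dots,B^N)$, each block being $d'$-dimensional, and i.i.d.\ $\mc F_0$-measurable points $\zeta^1,\dots,\zeta^N\in\RR^d$ with density $\rho_0$. The augmented filtration of the common noise $W$ is $(\mc F^W_t)$. Let $\mc G$ be the kernel of $(1-\Delta)^{-1}$, and fix a smooth probability density $\psi$ supported in the unit ball. Put
\[
K_0=K=\nabla\mc G,\qquad K_\eps=\eps^{-d}\psi(\cdot/\eps)*K\quad(\eps>0).
\]
The coefficients $\nu,\sigma:[0,T]\times\RR^d\to\RR^{d\times d'}$ have columns $\nu^k,\sigma^k$, and $a=\nu\nu^\top+\sigma\sigma^\top$. With summation over repeated indices, the stochastic KS equation is the case $\eps=0$ of
\begin{equation}\label{SPDE}
\ud\rho^\eps_t=\Big[\tfrac12D_{ij}(a_t^{ij}\rho^\eps_t)-\chi\nabla\cdot\big((K_\eps*\rho^\eps_t)\rho^\eps_t\big)\Big]\ud t-\nabla\cdot(\sigma^k_t\rho^\eps_t)\ud W^k_t,\qquad\rho_0^\eps=\rho_0.
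\end{equation}
For $\eps>0$ and $N\ge2$, the particle system is
\begin{equation}\label{particle}
\ud X^{i,\eps}_t=\frac{\chi}{N-1}\sum_{j\ne i}K_\eps(X^{i,\eps}_t-X^{j,\eps}_t)\ud t+\nu_t(X^{i,\eps}_t)\ud B^i_t+\sigma_t(X^{i,\eps}_t)\ud W_t,\qquad X_0^{i,\eps}=\zeta^i.
\end{equation}
The two are linked by the McKean-Vlasov equation
\begin{equation}\label{SDE}
\begin{cases}
\ud Y^{i,\eps}_t=\chi K_\eps*\rho^\eps_t(Y^{i,\eps}_t)\ud t+\nu_t(Y^{i,\eps}_t)\ud B^i_t+\sigma_t(Y^{i,\eps}_t)\ud W_t,\qquad Y_0^{i,\eps}=\zeta^i,\\
\PP(Y^{i,\eps}_t\in\mathrm dx\mid\mc F^W_t)=\rho^\eps_t(x)\ud x.
\end{cases}
\end{equation}

The main result of \cite{HQ} assumes that $\sigma$ is divergence free and $\|\rho_0\|_4$ is small. It has three parts, each built on the previous one: \eqref{SPDE} is well posed in Sobolev spaces \cite[Theorems 3.2 and 3.4]{HQ}; \eqref{SDE} is strongly well posed \cite[Theorem 4.1]{HQ}; and \eqref{particle} converges to them at explicit rates \cite[Theorem 5.1 and Corollary 5.2]{HQ}. The original proof constructs the solution using the $L^p$-theory of SPDEs, a maximum principle and It\^o's formula for the $L^4$-norm. To identify it with a conditional density, it solves a backward SPDE, raises the regularity of both equations to $W^{3,2}$, evaluates the backward solution along the diffusion, and argues by duality.

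In this paper we prove all three parts, with the same rates and under the same or weaker hypotheses. For a given bounded drift $b$ we write the conditional density down:
\begin{equation}\label{formula}
\rho^b_t=\EE\Big[\frac{\rho_0R_t}{J_t}\circ Z_t^{-1}\,\Big|\,\mc F_T^W\Big].
\end{equation}
Here $Z$ is the stochastic flow \emph{without drift}, $J$ is its Jacobian, and $R$ is the Girsanov weight that creates the drift $b$ from the idiosyncratic noise. No derivative of $b$ appears. Positivity and conservation of mass can be read off \eqref{formula}. The almost sure $L^4$ bound follows from Jensen's inequality, and the identification with the conditional density from Girsanov's theorem. One estimate in $H^{-1}$ then gives the contraction, uniqueness and the rate in $\eps$.

In this way existence, uniqueness and the mean-field limit need no solvability theory for forward or backward SPDEs, and no smoothness of $\rho_0$ (Theorems \ref{thm-exist} and \ref{thm-mean}, Corollary \ref{cor-mean}). Krylov's linear theory is quoted only to obtain the Sobolev regularity of a solution that is already constructed (Theorem \ref{thm-reg}). That regularity is used only for the case $\eps=0$ of \eqref{SDE}.

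For Lipschitz interactions with common noise we refer to \cite{KX,CF}, and for bounded ones to \cite{Nik}. The closest later works known to us keep the tools of \cite{HQ}. Knorst, Olivera and de Souza \cite{KOS} treat singular kernels on the torus by a fixed point in the $L^p$-theory; they also obtain algebraic rates when $\nu=I$ and $\sigma$ does not depend on $x$. Chen, Nikolaev and Pr\"omel \cite{CNP} use duality with a backward SPDE, as do Coghi and Gess \cite{CG}.

Our ingredients are known separately, and the contribution is the way they are combined. Formula \eqref{formula} belongs to the method of stochastic characteristics \cite[Chapter 6]{Kun}; compare the weighted particles of \cite{KX} and the averaged inverse flows of \cite{CI}. Moments of Jacobians are used to bound densities in \cite{FLT}. A Girsanov transformation of the idiosyncratic noise gives weak uniqueness in \cite{HSS}, for drifts that are Lipschitz in total variation, a condition that excludes $K$. The $H^{-1}$ method is standard for deterministic KS equations \cite{BRB}, and Girsanov's theorem is combined with Pinsker's inequality in \cite{Lac}. Two short steps are essentially those of \cite{HQ}: the bootstrap in Theorem \ref{thm-reg}(ii), and Sznitman's coupling \cite{Szn} in Theorem \ref{thm-mean}. We do not revisit the side result \cite[Corollary 3.3]{HQ} on coefficients independent of $x$.

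Section 2 collects notation, hypotheses and standard facts. Sections 3, 4 and 5 treat the SPDE, the nonlinear SDE and the mean-field limit, respectively.

\section{Preliminaries}

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\RR^d)$ and $\la\cdot,\cdot\ra$ for the pairing given by integration. The Bessel potential space $H^s_p$ has the norm $\|(1-\Delta)^{s/2}\cdot\|_p$, and $H^s=H^s_2$. For a Banach space $\mc X$, let $\bL^q(\mc X)$ be the space of $(\mc F^W_t)$-predictable elements of $L^q(\Omega\times(0,T);\mc X)$. Let $\bS^q(\mc X)$ be the space of continuous $(\mc F^W_t)$-adapted processes with $\sup_t\|u_t\|_{\mc X}\in L^q(\Omega)$. Processes that are modifications of each other are identified.

A \emph{drift} is a bounded map $b:\Omega\times[0,T]\times\RR^d\to\RR^d$ that is measurable for the product of the $(\mc F_t^W)$-predictable and Borel $\sigma$-fields. We abbreviate $B=B^1$, $\zeta=\zeta^1$ and $\EE^W=\EE[\,\cdot\mid\mc F^W_T]$. Unless stated otherwise, constants $C$ depend only on $d,T,\chi,\psi$ and the numbers $\lambda,\Lambda$ below.

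\subsection{Assumptions and auxiliary results}
The following hypotheses are in force throughout.

\begin{assum}\label{assum}
The dimension is $d\in\{2,3\}$ and $\rho_0\in L^4$ is a probability density. The coefficients $\nu,\sigma$ are deterministic and measurable. There are $\lambda,\Lambda>0$ and an integer $m\ge2$ such that, for all $t$,
\begin{enumerate}[(i)]
\item $\nu_t\nu_t^\top\ge\lambda I$;
\item $\sum_{i,k}\big(\|\nu^{ik}_t\|_{C^m}+\|\sigma^{ik}_t\|_{C^m}\big)\le\Lambda$;
\item $\nabla\cdot\sigma^k_t=0$ for every $k$.
\end{enumerate}
\end{assum}

\emph{The kernel.} Differentiating $\mc G(x)=\int_0^\infty(4\pi s)^{-d/2}e^{-s-|x|^2/(4s)}\ud s$ and using $s+|x|^2/(8s)\ge|x|/2$ gives $|K(x)|\le C|x|^{1-d}e^{-|x|/2}$. Since $d\le3$, we have $K\in L^1\cap L^{4/3}$. For $\eps\ge0$ and $p\in\{2,4\}$,
\begin{align}
\|K_\eps*g\|_\infty&\le\|K\|_{4/3}\|g\|_4,&\|K_\eps*g\|_4&\le C\|g\|_p,\label{K1}\\
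\|K_\eps*g\|_2&\le\|g\|_{H^{-1}},&\|(K_\eps-K)*g\|_p&\le\eps\|\nabla(K*g)\|_p\le C\eps\|g\|_p.\label{K2}
\end{align}
Here \eqref{K1} is Young's inequality. The bounds \eqref{K2} follow from Plancherel's theorem and from the boundedness of $(1-\Delta)^{-1}:L^p\to W^{2,p}$ \cite[Chapter V]{Ste}. The integral of $|K|$ over any ball of radius $\eps$ is at most $C\eps$, so for $\eps>0$
\begin{equation}\label{K3}
\|K_\eps\|_\infty\le C(d,\psi)\,\eps^{1-d},\qquad\|\nabla K_\eps\|_\infty\le C(d,\psi)\,\eps^{-d}.
\end{equation}

\emph{Conditioning on $W$.} On functions of $(\zeta,B,W)$, the operator $\EE^W$ integrates out $(\zeta,B)$. We take predictable versions of random fields, jointly measurable in $x$; by Fubini's theorem, $\EE^W$ turns them into $(\mc F^W_t)$-predictable fields. If $\gamma$ is square integrable and predictable for the filtration of $(\zeta,B,W)$, then
\begin{equation}\label{cond}
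\EE^W\!\int_0^t\gamma_s\cdot\mathrm dB_s=0,\qquad\EE^W\!\int_0^t\gamma_s\cdot\mathrm dW_s=\int_0^t\EE^W[\gamma_s]\cdot\mathrm dW_s.
\end{equation}
Both identities are clear for step processes and extend by It\^o's isometry. Moreover, $B$ remains a Wiener process when $\mc F^W_T$ is added to this filtration at time $0$. Hence, for bounded $\gamma$,
\begin{equation}\label{expo}
\EE^W\mc E_t(\gamma)=1,\qquad\text{where }\mc E_t(\gamma)=\exp\Big(\int_0^t\gamma_s\cdot\mathrm dB_s-\frac12\int_0^t|\gamma_s|^2\ud s\Big).
\end{equation}

\emph{The driftless flow.} By (ii) and \cite[Theorem 4.6.5]{Kun}, the solutions of
\begin{equation}\label{flow}
\ud Z_t(x)=\nu_t(Z_t(x))\ud B_t+\sigma_t(Z_t(x))\ud W_t,\qquad Z_0(x)=x,
\end{equation}
form a flow of $C^1$-diffeomorphisms of $\RR^d$, and $\nabla Z_t$ solves the linearized equation. Put $J_t=\det\nabla Z_t>0$ and $\nabla\cdot\nu=(\nabla\cdot\nu^k)_k$. It\^o's formula for $\log\det$ gives Liouville's formula
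\begin{equation}\label{Liouville}
\log J_t=\int_0^t(\nabla\cdot\nu_s)(Z_s)\cdot\mathrm dB_s-\frac12\int_0^t\sum_k\operatorname{tr}\big[(\nabla\nu^k_s)^2+(\nabla\sigma_s^k)^2\big](Z_s)\ud s.
\end{equation}
The term $\int_0^t(\nabla\cdot\sigma_s)(Z_s)\cdot\mathrm dW_s$ is absent because of (iii).

\emph{It\^o's formula in $H^{-1}$.} Suppose that $u\in\bL^2(L^2)$ and $u_t=\int_0^tF_s\ud s+\int_0^tG_s^k\ud W_s^k$, with $F\in\bL^2(H^{-2})$ and $G^k\in\bL^2(H^{-1})$. Then \cite[Theorem 4.2.5]{LR}, applied to the triple $L^2\subset H^{-1}\subset H^{-2}$, gives
\begin{equation}\label{Ito}
\EE\|u_t\|_{H^{-1}}^2=\EE\int_0^t\Big(2\la F_s,(1-\Delta)^{-1}u_s\ra+\sum_k\|G_s^k\|^2_{H^{-1}}\Big)\ud s.
\end{equation}

\section{Existence, uniqueness and regularity for SPDE \eqref{SPDE}}

For a drift $b$ and a vector field $f$, consider the linear equation
\begin{equation}\label{linear}
\ud u_t=\Big[\tfrac12D_{ij}(a^{ij}_tu_t)-\nabla\cdot(b_tu_t+f_t)\Big]\ud t-\nabla\cdot(\sigma_t^ku_t)\ud W^k_t.
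\end{equation}
It means that, for each $\varphi\in C_c^2(\RR^d)$ and each $t\in[0,T]$, almost surely,
\begin{equation}\label{weak}
\la u_t-u_0,\varphi\ra=\int_0^t\Big(\la u_s,\tfrac12a_s^{ij}D_{ij}\varphi\ra+\la b_su_s+f_s,\nabla\varphi\ra\Big)\ud s+\int_0^t\la u_s,\sigma_s^k\cdot\nabla\varphi\ra\ud W^k_s.
\end{equation}

\begin{definition}\label{def}
A solution of \eqref{SPDE} is an $(\mc F_t^W)$-predictable process $\rho^\eps$, with values in a bounded subset of $L^1\cap L^4$, that starts from $\rho_0$ and solves \eqref{linear} with $b=\chi K_\eps*\rho^\eps$ and $f=0$.
\end{definition}

This class contains that of \cite{HQ}, where continuity in time is also required. We recover the continuity in Theorem \ref{thm-reg}.

Given a drift $b$, set
\[
\theta=\nu^\top(\nu\nu^\top)^{-1}b,\qquad R_t(x)=\mc E_t\big(\theta(Z(x))\big),
\]
so that $\nu\theta=b$ and $|\theta|^2\le|b|^2/\lambda$. Define $\rho^b$ by \eqref{formula}. The substitution $y=Z_t(x)$ shows that, for every bounded measurable $\varphi$, which may also depend on $W$,
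\begin{equation}\label{dual}
\la\rho^b_t,\varphi\ra=\int\rho_0(x)\,\EE^W\big[R_t(x)\varphi(Z_t(x))\big]\ud x=\EE^W\big[R_t(\zeta)\varphi(Z_t(\zeta))\big].
\end{equation}

\begin{lem}\label{lem-rep}
Let $b$ be a drift with $|b|\le\beta$. Then $\rho^b$ solves \eqref{linear} with $f=0$ and initial value $\rho_0$. Each $\rho^b_t$ is a probability density, and $\|\rho^b_t\|_4\le\ell_\beta\|\rho_0\|_4$, where $\ell_\beta\ge1$ depends only on $\beta,T,\lambda,\Lambda,d$.
\end{lem}

\begin{proof}
Clearly $\rho_t^b\ge0$, and its mass is $1$ by \eqref{dual} and \eqref{expo}. Since $\nu\theta=b$, It\^o's formula along $Z(\zeta)$ gives
\[
\ud(R\varphi)=R\big(\tfrac12a^{ij}D_{ij}\varphi+b\cdot\nabla\varphi\big)\ud t+R\,\sigma^k\cdot\nabla\varphi\ud W^k+R\big(\nu^\top\nabla\varphi+\varphi\theta\big)\cdot\mathrm dB.
\]
The integrands are square integrable because $\theta$ is bounded. Applying $\EE^W$ and using \eqref{cond} and \eqref{dual}, we obtain \eqref{weak}.

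By \eqref{Liouville}, $R_t^4J_t^{-3}=\mc E_t(\gamma)\exp\int_0^t\alpha_s\ud s$, where $\gamma=(4\theta-3\nabla\cdot\nu)(Z)$ is bounded and $|\alpha|\le C(\beta,\lambda,\Lambda,d)$. Thus \eqref{expo} bounds $\EE^W[R_t^4J_t^{-3}]$ by a constant $\ell_\beta^4$. Jensen's inequality and the substitution $y=Z_t(x)$ give
\[
\|\rho^b_t\|_4^4\le\EE^W\!\int\Big(\frac{\rho_0R_t}{J_t}\Big)^4J_t\ud x=\int\rho_0^4\,\EE^W[R_t^4J_t^{-3}]\ud x\le\ell_\beta^4\|\rho_0\|_4^4.
\]
The mass identity and this bound hold almost surely for each $t$. We make them hold everywhere by setting $\rho^b_t=\rho_0$ on the predictable set where one of them fails.
\end{proof}

\begin{lem}\label{lem-energy}
Let $b$ be a drift and $f\in\bL^2(L^{4/3})$. If $u\in\bL^2(L^2)$ solves \eqref{linear} with $u_0=0$, then
\[
\EE\|u_t\|_{H^{-1}}^2+\EE\int_0^t\|u_s\|_2^2\ud s\le C\,\EE\int_0^t\|f_s\|_{4/3}^2\ud s,
\]
where $C$ also depends on an upper bound for $|b|$.
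\end{lem}

\begin{proof}
Let $v=(1-\Delta)^{-1}u$, so that $\|v\|_{H^1}=\|u\|_{H^{-1}}$ and $\|v\|_{H^2}=\|u\|_2$. Since $H^1\subset L^4$, equation \eqref{linear} holds in $H^{-2}$, and \eqref{Ito} gives
\begin{equation}\label{energy}
\EE\|u_t\|_{H^{-1}}^2=\EE\int_0^t\Big(\la u,a^{ij}D_{ij}v\ra+\sum_k\|\nabla\cdot(\sigma^ku)\|_{H^{-1}}^2+2\la bu+f,\nabla v\ra\Big)\ud s.
\end{equation}
Let $\tau$ be a column of $\nu$ or $\sigma$. Expanding both sides of $D_iD_l(\tau^iD_lv)=D_lD_i(\tau^iD_lv)$ once, and using $u=v-\Delta v$, we find
\[
\nabla\cdot(\tau u)=-\nabla\cdot\big((D^2v)\tau+r\big),\qquad r=(\nabla\cdot\tau)\nabla v-D_lv\,D_l\tau-v\tau.
\]
Here $\|r\|_2\le C\|\tau\|_{C^1}\|v\|_{H^1}$. We first take the $H^{-1}$-norm of this identity, and then test it against $\tau\cdot\nabla v\in H^1$. With $Q=\|\tau\|_{C^1}^2\|v\|_{H^1}\|v\|_{H^2}$, the results are
\[
\|\nabla\cdot(\tau u)\|_{H^{-1}}^2\le\|(D^2v)\tau\|_2^2+CQ,\qquad\la u,\tau^i\tau^jD_{ij}v\ra\le-\|(D^2v)\tau\|_2^2+CQ.
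\]
So in \eqref{energy} the leading terms from the columns of $\sigma$ cancel. For the columns of $\nu$ we have
\[
\sum_k\|(D^2v)\nu^k\|_2^2\ge\lambda\|D^2v\|_2^2=\lambda\|u-v\|_2^2\ge\lambda\|u\|_2^2-2\lambda\|u\|_{H^{-1}}^2.
\]
Since $\|\nabla v\|_4\le C\|u\|_2$, the integrand in \eqref{energy} is at most
\[
-\lambda\|u\|_2^2+C\|u\|_2\big(\|u\|_{H^{-1}}+\|f\|_{4/3}\big)\le-\tfrac\lambda2\|u\|_2^2+C\|u\|_{H^{-1}}^2+C\|f\|_{4/3}^2.
\]
Gronwall's inequality finishes the proof.
\end{proof}

In particular, $\rho^b$ is the only solution in $\bL^2(L^2)$ of \eqref{linear} with $f=0$ and initial value $\rho_0$. If $\tilde b$ is a second drift, then $\rho^b-\rho^{\tilde b}$ solves \eqref{linear} with $f=(b-\tilde b)\rho^{\tilde b}$, and $\|f\|_{4/3}\le\|b-\tilde b\|_2\|\rho^{\tilde b}\|_4$. Therefore
\begin{equation}\label{stab}
\EE\|\rho^b_t-\rho^{\tilde b}_t\|_{H^{-1}}^2+\EE\int_0^t\|\rho^b_s-\rho^{\tilde b}_s\|_2^2\ud s\le C\|\rho_0\|_4^2\;\EE\int_0^t\|b_s-\tilde b_s\|_2^2\ud s,
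\end{equation}
where $C$ also depends on an upper bound for $|b|$ and $|\tilde b|$.

\begin{thm}\label{thm-exist}
Let $\kappa=(\chi\ell_1\|K\|_{4/3})^{-1}$, a constant that depends only on $T,\chi,\lambda,\Lambda,d$. If $\|\rho_0\|_4\le\kappa$, then \eqref{SPDE} has a unique solution $\rho^\eps$ for every $\eps\ge0$. Each $\rho_t^\eps$ is a probability density, $\|\rho^\eps_t\|_4\le\ell_1\kappa$, and $|\chi K_\eps*\rho_t^\eps|\le1$.
\end{thm}

\begin{proof}
For a drift $b$, the field $\Gamma b=\chi K_\eps*\rho^b$ is a drift in $\bL^2(L^2)$, by Lemma \ref{lem-rep}, \eqref{K1} and \eqref{K2}. By \eqref{K2} and \eqref{stab},
\begin{equation}\label{contr}
\EE\|(\Gamma b)_t-(\Gamma\tilde b)_t\|_2^2\le C\int_0^t\EE\|b_s-\tilde b_s\|_2^2\ud s,
\end{equation}
with $C$ depending on a bound for the two drifts. By linear uniqueness, the solutions of \eqref{SPDE} are exactly the processes $\rho^b$ with $\Gamma b=b$ almost everywhere. Gronwall's inequality and \eqref{contr} show that there is at most one.

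Let $\mathbb B$ be the closed subset of $\bL^2(L^2)$ formed by the drifts with $|b|\le1$. For $b\in\mathbb B$ we have $|\Gamma b|\le\chi\|K\|_{4/3}\ell_1\kappa=1$, so $\Gamma$ maps $\mathbb B$ into itself. Iterating \eqref{contr}, we see that $\Gamma^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/2}$ on $\mathbb B$. Hence $\Gamma$ has a fixed point in $\mathbb B$, and Lemma \ref{lem-rep} gives the remaining claims.
\end{proof}

For regularity we use Krylov's result on linear equations \cite[Theorems 5.1 and 7.1, Corollary 5.11]{Kry}, in the following form.
\begin{quote}
(L) Let $p\ge2$, $n\in\{1,\dots,m\}$, $u_0\in H_p^{n-2/p}$ and $f\in\bL^p(W^{n-1,p})$. Then \eqref{linear} with $b=0$ has a unique solution in $\bL^p(W^{n,p})\cap\bS^p(W^{n-1,p})$. If the hypotheses hold for two values of $p$, the two solutions coincide.
\end{quote}
Krylov's assumptions hold with his index equal to $n-2$. Indeed, $a-\sigma\sigma^\top\ge\lambda I$, $\nabla\cdot(\sigma^ku)=\sigma^k\cdot\nabla u$, and the lower order operator $u\mapsto D_{ij}(a^{ij}u)-a^{ij}D_{ij}u$ is bounded from $H_p^{n-1}$ to $H_p^{n-2}$.

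\begin{thm}\label{thm-reg}
Let $\|\rho_0\|_4\le\kappa$ and $\eps\ge0$.
\begin{enumerate}[(i)]
\item If $\rho_0\in H_4^{1/2}$, then $\rho^\eps\in\mathbb M:=\bL^2(W^{1,2})\cap\bL^4(W^{1,4})\cap\bS^\infty(L^1\cap L^4)$.
\item If $m\ge3$ and $\rho_0\in W^{2,2}$, then $\rho^\eps\in\mathbb M\cap\bL^2(W^{3,2})\cap\bS^2(W^{2,2})$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $u=\rho^\eps$ and $h=\chi K_\eps*u$. Then $u$ solves \eqref{linear} with $b=0$ and $f=hu\in\bL^\infty(L^2\cap L^4)$. By Lemma \ref{lem-energy}, $u$ coincides with any solution that (L) provides for these data with $p=2$.

(i) Statement (L) with $n=1$ and $p=2,4$ gives $u\in\bL^2(W^{1,2})\cap\bL^4(W^{1,4})\cap\bS^4(L^4)$. By continuity and Fatou's lemma, almost surely $u_t\ge0$, $\|u_t\|_4\le\ell_1\kappa$ and $\|u_t\|_1\le1$ for all $t$ at once. Take $\varphi\in C_c^2$ with $\varphi(0)=1$. Doob's inequality in \eqref{weak} gives $\EE\sup_t|\la u_t-\rho_0,\varphi(\cdot/j)\ra|^2=O(j^{-2})$ as $j\to\infty$. So almost surely $\|u_t\|_1=1$ for all $t$, and Scheff\'e's lemma gives continuity in $L^1$.

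(ii) Part (i) applies because $W^{2,2}\subset H_4^{1/2}$. Since $|h|\le1$, the product rule and \eqref{K1} give
\begin{align*}
\|\nabla f\|_2&\le\|\nabla u\|_2+\|\nabla h\|_4\|u\|_4\le C\|\nabla u\|_2,\\
\|D^2f\|_2&\le\|D^2u\|_2+2\|\nabla h\|_4\|\nabla u\|_4+\|D^2h\|_4\|u\|_4\le C\big(\|D^2u\|_2+\|\nabla u\|_4^2\big).
\end{align*}
The first line and (L) with $(p,n)=(2,2)$ give $u\in\bL^2(W^{2,2})$. The second line then gives $f\in\bL^2(W^{2,2})$, and we apply (L) with $(p,n)=(2,3)$.
\end{proof}

\section{Well-posedness of the McKean-Vlasov SDE}

\begin{lem}\label{lem-law}
Let $b$ be a drift, and let $Y$ be an adapted solution of
\begin{equation}\label{linSDE}
\ud Y_t=b_t(Y_t)\ud t+\nu_t(Y_t)\ud B_t+\sigma_t(Y_t)\ud W_t,\qquad Y_0=\zeta.
\end{equation}
Then $\rho^b_t$ is the conditional density of $Y_t$ given $\mc F^W_t$.
\end{lem}

\begin{proof}
Fix $t$, and put
\[
\widetilde B=B+\int_0^\cdot\theta_s(Y_s)\ud s,\qquad M=\exp\Big(\int_0^t\theta_s(Y_s)\cdot\mathrm d\widetilde B_s-\frac12\int_0^t|\theta_s(Y_s)|^2\ud s\Big).
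\]
Since $\theta$ is bounded, Girsanov's theorem shows that $\mathbb Q=M^{-1}\PP$ is a probability measure. Under $\mathbb Q$, the triple $(\zeta,\widetilde B,W)$ has on $[0,t]$ the law that $(\zeta,B,W)$ has under $\PP$. Now $Y$ solves the Lipschitz equation \eqref{flow} driven by $(\widetilde B,W)$ and started at $\zeta$. Hence $(Y_t,M)$ is the same function of $(\zeta,\widetilde B,W)$ as $(Z_t(\zeta),R_t(\zeta))$ is of $(\zeta,B,W)$. For bounded Borel $\varphi$ and bounded $\mc F^W_t$-measurable $\eta$, we conclude from \eqref{dual} that
\[
\EE[\eta\varphi(Y_t)]=\EE_{\mathbb Q}[\eta M\varphi(Y_t)]=\EE[\eta R_t(\zeta)\varphi(Z_t(\zeta))]=\EE[\eta\la\rho^b_t,\varphi\ra].\qedhere
\]
\end{proof}

\begin{thm}\label{thm-SDE}
Let $\|\rho_0\|_4\le\kappa$. Suppose that $\eps>0$, or that $\eps=0$ and $\rho_0\in H_4^{1/2}$. Then \eqref{SDE} has a strong solution whose conditional density is the solution $\rho^\eps$ of \eqref{SPDE}. It is the only solution of \eqref{SDE} with a bounded drift.
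\end{thm}

The drift is automatically bounded when $\eps>0$. For $\eps=0$ it is bounded whenever the conditional densities are bounded in $L^4$, so the uniqueness class contains that of \cite{HQ}.

\begin{proof}
It suffices to take $i=1$. Let $b=\chi K_\eps*\rho^\eps$. If $\eps>0$, then $\|\nabla b_t\|_\infty\le\chi\|\nabla K_\eps\|_\infty$. If $\eps=0$, then $\|\nabla b_t\|_\infty\le C\|\nabla\rho_t^0\|_4$, which is almost surely integrable in $t$ by Theorem \ref{thm-reg}(i). An SDE with bounded progressive coefficients has a unique strong solution if the diffusion coefficient is uniformly Lipschitz and the Lipschitz constant of the drift is almost surely integrable in time \cite[Theorem 3.1.1]{LR}. So \eqref{linSDE} has a unique strong solution. By Lemma \ref{lem-law} its conditional density is $\rho^b=\rho^\eps$, and thus it solves \eqref{SDE}.

Conversely, suppose that a solution of \eqref{SDE} has conditional density $\tilde\rho$ and bounded drift $\tilde b=\chi K_\eps*\tilde\rho$. Lemma \ref{lem-law} gives $\tilde\rho=\rho^{\tilde b}$, so $\tilde\rho$ solves \eqref{SPDE}. Then $\tilde\rho=\rho^\eps$ by Theorem \ref{thm-exist}, and uniqueness for \eqref{linSDE} applies.
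\end{proof}

\section{Mean-field limit of the particle system \eqref{particle}}

Throughout this section $\|\rho_0\|_4\le\kappa$, and $\rho=\rho^0$ is the solution of the stochastic KS equation. No smoothness of $\rho_0$ is assumed, and Theorem \ref{thm-reg} is not used. We begin with the error caused by regularizing the kernel.

\begin{lem}\label{lem-eps}
For all $\eps>0$ and $t\in[0,T]$, we have $\EE\|\rho^\eps_t-\rho_t\|_1^2\le C\eps^2$.
\end{lem}

\begin{proof}
Let $b=\chi K*\rho$ and $\tilde b=\chi K_\eps*\rho^\eps$. Since $\tilde b-b=\chi K_\eps*(\rho^\eps-\rho)+\chi(K_\eps-K)*\rho$, estimates \eqref{K1} and \eqref{K2} give
\[
\|\tilde b-b\|_2\le C\big(\|\rho^\eps-\rho\|_{H^{-1}}+\eps\big),\qquad\|\tilde b-b\|_4\le C\big(\|\rho^\eps-\rho\|_2+\eps\big).
\]
The first bound, \eqref{stab} and Gronwall's inequality yield $\EE\int_0^T\|\rho^\eps-\rho\|_2^2\ud s\le C\eps^2$. The second then yields $\EE\int_0^T\|\tilde b-b\|_4^2\ud s\le C\eps^2$.

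Let $\theta,R$ and $\tilde\theta,\widetilde R$ correspond to $b$ and $\tilde b$, all evaluated along $Z(\zeta)$. By \eqref{formula}, $\|\rho_t^\eps-\rho_t\|_1\le\EE^W|R_t-\widetilde R_t|$. Conditionally on $W$, both weights are probability densities, so Pinsker's inequality gives
\[
\EE\|\rho^\eps_t-\rho_t\|_1^2\le2\,\EE\Big[R_t\log\frac{R_t}{\widetilde R_t}\Big]=\EE\int_0^tR_s|\theta_s-\tilde\theta_s|^2\ud s.
\]
The equality holds because $\log(R_t/\widetilde R_t)=\int_0^t(\theta-\tilde\theta)\cdot(\mathrm dB-\theta\ud s)+\frac12\int_0^t|\theta-\tilde\theta|^2\ud s$, and the first integral is centered under $R_t\PP$. By \eqref{dual}, the right-hand side is at most
\[
\frac1\lambda\,\EE\int_0^t\la\rho_s,|b_s-\tilde b_s|^2\ra\ud s\le\frac1\lambda\,\EE\int_0^t\|\rho_s\|_2\|b_s-\tilde b_s\|_4^2\ud s\le C\eps^2.\qedhere
\]
\end{proof}

For $\eps>0$, system \eqref{particle} has bounded Lipschitz coefficients and hence a unique strong solution. The process $Y^{i,\eps}$ of Theorem \ref{thm-SDE} is adapted to $(\zeta^i,B^i,W)$. Thus, given $\mc F^W_t$, the points $Y_t^{1,\eps},\dots,Y_t^{N,\eps}$ are independent with density $\rho^\eps_t$.

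\begin{thm}\label{thm-mean}
There is a constant $C_*$, depending only on $\chi,T,d,\Lambda$ and the fixed mollifier, such that for all $\eps>0$ and $N\ge2$,
\[
\sup_{t\le T}\max_{i\le N}\EE|X_t^{i,\eps}-Y_t^{i,\eps}|^2\le\frac{C_*\,\eps^{2-2d}}{N}\exp(C_*\eps^{-d}).
\]
In particular, if $\eps^{-d}\le\delta\ln N$, the left-hand side is at most $C_*(\delta\ln N)^{\frac{2d-2}{d}}/N^{1-C_*\delta}$.
\end{thm}

\begin{proof}
Drop the index $\eps$ from $X$ and $Y$, and let $e(t)=\max_i\EE|X^i_t-Y^i_t|^2$. This is finite because the coefficients are bounded. The drifts of $X^i$ and $Y^i$ differ by $\chi$ times
\[
\frac1{N-1}\sum_{j\ne i}\big[K_\eps(X^i_t-X^j_t)-K_\eps(Y^i_t-Y^j_t)\big]+\frac1{N-1}\sum_{j\ne i}\big[K_\eps(Y^i_t-Y^j_t)-K_\eps*\rho_t^\eps(Y^i_t)\big].
\]
The first average has norm at most $2\|\nabla K_\eps\|_\infty e(t)^{1/2}$ in $L^2(\Omega)$. Given $\mc F^W_t$ and $Y^i_t$, the terms of the second are independent and centered, so its norm is at most $\|K_\eps\|_\infty(N-1)^{-1/2}$. It\^o's formula for $|X^i-Y^i|^2$, the Lipschitz bounds on $\nu,\sigma$, and \eqref{K3} now give
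\[
e(t)\le C(1+\eps^{-d})\int_0^te(s)\ud s+\frac{C\eps^{2-2d}}{N},
\]
with $C$ independent of $\lambda$. The claim follows from Gronwall's inequality.
\end{proof}

\begin{cor}\label{cor-mean}
Let $\rho_t^{\eps,N}=\frac1N\sum_i\delta_{X_t^{i,\eps}}$, where $\eps^{-d}=\delta\ln N$ and $0<\delta<1/C_*$. For all $t\in[0,T]$ and all $\phi\in C^1(\RR^d)$ with $\|\phi\|_{C^1}<\infty$,
\[
\EE\big|\la\rho^{\eps,N}_t-\rho_t,\phi\ra\big|^2\le C\|\phi\|_{C^1}^2\bigg(\frac{(\delta\ln N)^{\frac{2d-2}{d}}}{N^{1-C_*\delta}}+\frac1N+(\delta\ln N)^{-\frac2d}\bigg).
\]
\end{cor}

\begin{proof}
Write
\[
\la\rho^{\eps,N}_t-\rho_t,\phi\ra=\frac1N\sum_i\big[\phi(X_t^{i,\eps})-\phi(Y_t^{i,\eps})\big]+\frac1N\sum_i\big[\phi(Y_t^{i,\eps})-\la\rho_t^\eps,\phi\ra\big]+\la\rho_t^\eps-\rho_t,\phi\ra.
\]
Theorem \ref{thm-mean} bounds the first term. The second has mean square at most $\|\phi\|_\infty^2/N$, by conditional independence. The third has mean square at most $C\|\phi\|_\infty^2\eps^2$, by Lemma \ref{lem-eps}.
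\end{proof}

\end{document}
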